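\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\EE{{\mathcal E}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{The depth of fiber cones and the gap above Freiman's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog, Hibi and Zhu proved that the fiber cone of a quasi-equigenerated monomial ideal is Cohen--Macaulay with a linear resolution when the entry $h_2$ of its $h$-vector vanishes. We show that for $0<h_2<h_1$ its dimension exceeds its depth by at most $h_2-1$, which is best possible. We also show that the hypothesis $h_2=0$ can be weakened to $h_2<\gamma$ for an explicit and optimal $\gamma$. In characteristic zero both results have versions for ideals which are not monomial.
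\end{abstract}

\maketitle

\section*{Introduction}

Freiman's inequality \cite{Fr} says that a finite set $A\subset\ZZ^n$ of affine dimension $d$ satisfies
\begin{equation}\label{freiman}
|A+A|\geq (d+1)|A|-\binom{d+1}{2}.
\end{equation}
Let $I\subset K[x_1,\ldots,x_n]$ be \emph{quasi-equigenerated}, that is, generated by polynomials which are homogeneous of one degree for some positive weights. Let $\mu=\mu(I)$ be its number of generators. The fiber cone $F(I)$ is the $K$-algebra generated by these polynomials. If $\ell$ is its dimension and $(1,h_1,h_2,\ldots)$ its $h$-vector, then
\[
h_1=\mu-\ell\quad\text{and}\quad h_2=\mu(I^2)-\ell\mu+\binom{\ell}{2}.
\]
For a monomial ideal, $h_2$ is the excess in (\ref{freiman}) for the set of exponent vectors, and $I$ is called a \emph{Freiman ideal} when $h_2=0$. By the main theorem of Herzog, Hibi and Zhu \cite[Theorem 1.3]{HHZ}, this happens exactly when $F(I)$ is Cohen--Macaulay and its defining ideal has a $2$-linear resolution. We strengthen that theorem in two ways.

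First, we bound the failure of the Cohen--Macaulay property when $h_2$ is positive. Theorem~\ref{depth} shows that a monomial ideal with $0<h_2<h_1$ satisfies
\[
\depth F(I)\geq \ell-h_2+1
\]
over every field. Equality occurs for each such pair $(h_1,h_2)$. For arbitrary quasi-equigenerated ideals in characteristic zero we obtain $\depth F(I)\geq\ell-h_2-2$ in the same range. This is within $3$ of the optimal bound, and we do not know whether the loss of $3$ is necessary.

Secondly, we weaken the hypothesis $h_2=0$. Adjoining variables to $F(I)$ does not change its $h$-vector, so suppose that $F(I)$ is not a polynomial extension, and let $\ell\geq6$. Theorem~\ref{gap} shows that a monomial ideal is Freiman as soon as
\[
h_2<\min\{\mu-\ell,\ \ell-2,\ \lceil\mu/2\rceil-3\}.
\]
In additive terms, if $d\geq5$ and no point of $A$ lies outside the affine hull of the others, then the excess in (\ref{freiman}) is either zero or at least $\min\{|A|-d-1,\,d-1,\,\lceil|A|/2\rceil-3\}$. This value is attained for all $d\geq5$ and $|A|\geq d+2$. Theorem~\ref{gapgeneral} gives the optimal threshold without the monomial hypothesis.

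In projective geometry $h_2$ is called the quadratic deficiency. For $h_2<h_1$, the varieties with $h_2=0$ and $h_2=1$ were described by Castelnuovo and Fano, and those with $h_2=2,3$ by Park \cite{P1,P2}. These descriptions include the depth. The relation between depth and $h_2$ is also known in multiplicity $h_1+2$, see \cite{HSV,BS}. For del Pezzo varieties, where $h_2=1$, dimension bounds follow from the classifications of Fujita \cite{Fu} and Batyrev and Juny \cite{BJ}. Related results are Nill's pyramid theorem \cite{N}, whose bound involves the degree and the linear coefficient of the $h^*$-polynomial, and the extension theory of curves in \cite{CD}. Stanchescu \cite{St} describes large sets with small excess in (\ref{freiman}). Our results allow any $h_2<h_1$ and assume neither smoothness nor normality.

The proofs proceed by projecting from singular points. The projection may be a cone, but the number of cone variables is controlled by the drop in $h_2$. The process ends with a variety of minimal degree or with a manifold, and for the latter we use a classification of Ionescu \cite{Io}.

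\section{Graded domains and their projections}

In this section $R=T/J$ is a standard graded domain over $\CC$, where $T$ is the polynomial ring on $R_1$, and $X=\Proj R$. We write $e$ for the multiplicity and put
\[
\mu=\dim R_1,\quad \ell=\dim R,\quad d=\ell-1,\quad c=\mu-\ell,\quad h=\binom{c+1}{2}-\dim J_2.
\]
Thus $c=h_1$ and $h=h_2$. We set $\kappa=c-h$, and write $c(B)$, $h(B)$ and so on for another ring $B$. The hyperplane class is denoted by $H$, and the class of a fiber of a scroll by $P$.

We call $R$ a \emph{cone} if it is a polynomial extension $B[w]$ of a standard graded subalgebra. Equivalently, $R$ has a nonzero derivation of degree $-1$. If $R$ is toric, these derivations form a torus-stable subspace of $R_1^*$. Hence a toric ring is a cone exactly when one of its monomial generators is transcendental over the others. Over an arbitrary field we take this as the definition for toric rings.

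We use the following known results.

\begin{enumerate}
\item[(A)] (Castelnuovo, see \cite[Section 1]{P2}.) One has $h\geq\min\{e-c-1,c\}\geq0$, and $h=0$ if and only if $e=c+1$. If $h=0<c$ and $R$ is not a cone, then $R$ is normal and $X$ is a smooth quadric, the Veronese surface or a smooth rational normal scroll \cite{EH}.
\item[(B)] (Fano and Fujita, see \cite[Section 1]{P2} and \cite[Theorem B]{Io}.) If $h=1<c$, then $R$ is Cohen--Macaulay and $e=c+2$. If also $X$ is smooth and $d\geq3$, then $X$ is an intersection of two quadrics, a linear section of the Grassmannian $G(2,5)$, one of two rational threefolds of degree $6$, $\PP^2\times\PP^2$, the Veronese threefold $V_8$, or its blow-up $V_7$ at a point.
\item[(C)] (Ionescu \cite{Io}.) A nondegenerate linearly normal manifold in $\PP^N$ of dimension $d\geq4$ and degree less than $N$ is a Fano manifold with $b_2=1$, a rational normal scroll, or one of the Segre products $\PP^2\times\PP^2$, $\PP^2\times\PP^3$ and $\PP^1\times Q$, with $Q$ a quadric.
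\end{enumerate}

Suppose $h<c$, and let $g$ be the geometric genus of a general curve section. By (A) we have $e\leq2c$. By Clifford's theorem $H$ is then nonspecial on the normalized curve, so
\begin{equation}\label{clifford}
g\leq e-c-1\leq h\quad\text{and}\quad e\geq2g+2.
\end{equation}

Assume now that $R$ is not a cone and $1\leq h<c$. Fix $p\in X$. Let $R'$ be generated by the linear forms vanishing at $p$, and choose $x\in R_1\setminus R'_1$. Write $R'=B[w_1,\ldots,w_s]$, where the $w_i$ are variables and $B$ is not a cone. Put
\[
Y=\Proj B,\qquad L=\{l\in R'_1: lx\in R'\},\qquad j=\dim L,\qquad t=c-j.
\]
Part (a) of the next lemma is the usual count of quadrics under inner projection, compare \cite{HK}. Part (c) is a form of Eisenbud's results on $1$-generic matrices \cite{E}.

\begin{Lemma}\label{projection}
\begin{enumerate}
\item[(a)] One has $0\leq t\leq h$, and $t\geq1$ if $p$ is singular. Moreover $\Frac R'=\Frac R$, $c(B)=c-1$, $h(B)=h-t$ and $\ell(B)=\ell-s$.
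\item[(b)] If $j\geq2$, then $L\subset B_1$ and
\begin{equation}\label{linear}
x=\phi_0+\phi_1w_1+\cdots+\phi_sw_s\quad\text{with }\phi_i\in\Frac B.
\end{equation}
Whenever \eqref{linear} holds, $1,\phi_1,\ldots,\phi_s$ are linearly independent over $\CC$. If in addition $R$ is toric and $p$ is a coordinate point, then $s\leq1$.
\item[(c)] If $h(B)\geq1$, then $j\geq 2$ and $s\leq t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) A quadric of $J$ has the form $xl-q$ with $l$ and $q$ free of $x$, and $l$ is its differential at $p$. Hence $j\leq c$, strictly if $p$ is singular, and $R'$ has $\dim J_2-j$ quadratic relations. Since $R$ is not a cone, $\dim R'=\ell$. This gives the three formulas. From $h(B)\geq0$ we get $t\leq h$, so $j\geq1$ and $x\in\Frac R'$.

(b) An element $l\in L\setminus B_1$ would be prime in $R'$. Choose $l'\in L$ independent of $l$. Then $l(l'x)=l'(lx)$ shows that $l$ divides $lx$ in $R'$, contrary to $x\notin R'$. So $L\subset B_1$, and $x$ is a polynomial of degree at most $2$ in the $w_i$ over $\Frac B$. The coefficient of a quadratic term multiplies $L$ into $\CC$, so it is zero.

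If $\sum_{i\geq1} a_i\phi_i$ is constant, then $\sum a_i\,\partial/\partial w_i$ is a derivation of $R$ of degree $-1$, so all $a_i$ vanish. In the toric case we may take for $x$ a quotient of monomials of $R'$. Then (\ref{linear}) has only one nonzero term.

(c) We have $j=\kappa+h(B)\geq2$. Suppose $s>t$. Put $b=c-1$ and $\Phi=\langle1,\phi_1,\ldots,\phi_s\rangle$, so that $\Phi L\subset B_1$. The multiplication map $\PP(\Phi)\times\PP(L)\to\PP(B_1)$ is finite, and its image has dimension $s+j-1\geq b+1$. Hence a general subspace $U\subset B_1$ of dimension $\dim Y$ contains a nonzero product $\phi l$.

We claim that $U\cap\phi L$ and $U\cap\Phi l$ are both spanned by $\phi l$. Suppose $\phi l'\in U$ with $l'$ independent of $l$, and take $\phi'\in\Phi$ independent of $\phi$. Then the nonconstant function $\phi'l/\phi l=\phi'l'/\phi l'$ is regular on $Y$ outside codimension $2$, which is impossible. The other case is symmetric.

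Now $U$ cuts $Y$ in $e(B)$ points in linearly general position in $\PP^b$. Since $(\phi l')(\phi'l)=(\phi l)(\phi'l')$ for all $l'$ and $\phi'$, each of these points is a zero of $\phi L$ or of $\Phi l$. These zero sets have codimensions $j-1\geq1$ and $s\geq1$ in $\PP^b$. Thus $e(B)\leq2(b+1)-(s+j-1)\leq b+1$, contradicting $h(B)\geq1$.
\end{proof}

Suppose that $h(B)=0$ and that (\ref{linear}) holds. Regard $\phi_0$ as a rational section of $\OO_Y(H)$, and let $D$ be the smallest effective divisor on $Y$ which bounds the poles of $\phi_0,\ldots,\phi_s$. Since $B$ is normal and $x\notin R'$, we have $D\neq0$, and
\begin{equation}\label{polar}
s+1\leq h^0(D),\qquad \kappa=j=h^0(H-D).
\end{equation}
If $Y$ is a scroll, then $D\not\sim P$, because $h^0(H-P)=c>\kappa$.

\begin{Lemma}\label{base}
In this situation let $Y$ be a scroll of type $a_1\geq\cdots\geq a_m\geq1$. If $D$ or $H-D$ is equivalent to $\beta P$ with $\beta\geq2$, then $\ell\leq h+3$. Equality forces $s+1=h^0(D)$ and $\min\{a_i,\beta-1\}=1$ for all $i\geq2$.
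\end{Lemma}

\begin{proof}
We have $\sum a_i=c$, and $a_1\geq\beta$ since $H-\beta P$ is effective. Therefore
\[
s+1+j\leq h^0(\beta P)+h^0(H-\beta P)=\beta+1+c-\sum_i\min\{a_i,\beta-1\}\leq c+3-m.
\]
Now use $\ell=m+1+s$ and $h=c-j$.
\end{proof}

We call $R$ a \emph{projected scroll} if its normalization is the coordinate ring of a smooth rational normal scroll $\PP(\EE)$ of degree at least $2$. Such a ring is not a cone, since its normalization is not.

\begin{Lemma}\label{scroll}
A projected scroll with $1\leq h<c$ satisfies $\ell\leq h+3$.
\end{Lemma}

\begin{proof}
Take a counterexample with $c$ minimal, so $d\geq h+3$. If $X$ is singular, let $p$ be a singular point.

If $X$ is smooth, let $p$ be any point. In this case we show that $c>d$. Two fibers are disjoint, so $c\geq d-1$. The normal bundle has total Chern class
\[
(1+H)^{c+1}(1-2P)+eP(1+H)^c.
\]
For $c=d-1$ the term of degree $d$ vanishes, which gives $e=d$. For $c=d$ it equals $e^2$, which gives $(e-d)(e-d-1)=0$. Both conclusions contradict $e\geq c+2$.

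With either choice of $p$ we therefore have $h(B)<c(B)$. The space $R'_1$ generates a subsheaf of $\EE$ of full rank, which is the sum of an ample bundle $\EE'$ and a trivial bundle. The sections in $R'_1\cap H^0(\EE')$ generate $\EE'$, and $R'$ is a polynomial extension of the algebra they generate. Since $\Frac R'=\Frac R$, that algebra is a projected scroll with bundle $\EE'$, and so it is $B$. Also (\ref{linear}) holds, with poles only along fibers.

If $h(B)\geq1$, minimality and Lemma~\ref{projection} give $\ell\leq h(B)+3+t=h+3$. If $h(B)=0$, Lemma~\ref{base} gives the same contradiction.
\end{proof}

Toric projected scrolls can be written down explicitly. By Batyrev and Nill \cite{BN}, a lattice polytope whose $h^*$-polynomial has degree at most one is a Lawrence prism or an iterated pyramid over twice the unit triangle. So the exponent set of a toric projected scroll, in the lattice it generates, has the form
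\begin{equation}\label{prism}
\bigcup_{i=1}^d\{\mathbf e_i\}\times A_i\subset\ZZ^d\times\ZZ,\qquad \min A_i=0,\quad |A_i|\geq2.
\end{equation}
Counting sums gives
\begin{equation}\label{epsilon}
h=\sum_{i\leq i'}\varepsilon_{ii'},\quad\text{where}\quad \varepsilon_{ii'}=|A_i+A_{i'}|-|A_i|-|A_{i'}|+1\geq0.
\end{equation}
Here $\varepsilon_{ii'}=0$ exactly when $A_i$ and $A_{i'}$ are arithmetic progressions with the same difference. In particular $h\geq1$ implies $h\geq d-1=\ell-2$.

Five rings require separate treatment. Let $Z$ be the hypersurface $y_0v_0+y_1v_1+y_2v_2=0$ in $\PP(1,1,1,2,2,2)$, embedded by the forms of degree $2$. We call the coordinate rings of
\[
G(2,5),\quad \PP^2\times\PP^2,\quad Z,\quad V_7,\quad V_8
\]
\emph{exceptional}. They have $h=1$, and $(c,\ell)$ equals $(3,7)$, $(4,5)$, $(4,5)$, $(5,4)$ and $(6,4)$, respectively. These varieties are normal, rational and cut out by quadrics. The only effective divisors of degree at most $2$ on them are multiples of the exceptional plane of $V_7$, and these do not move. Indeed, for the smooth ones this is read off from the Picard group. The weighted coordinate ring of $Z$ is factorial, so all divisors on $Z$ have degree divisible by $3$.

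We can now prove the dimension bounds on which the paper rests.

\begin{Proposition}\label{dimension}
Suppose that $R$ is neither a cone nor exceptional, and $1\leq h<c$.
\begin{enumerate}
\item[(a)] If $\kappa\geq2$, then $\ell\leq2h+4$.
\item[(b)] If $\kappa\geq3$, then $\ell\leq h+3$.
\item[(c)] If $R$ is toric, then $\ell\leq h+\max\{2,6-\kappa\}$.
\item[(d)] If $\ell\geq h+3$, then $X$ is rational.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use induction on $c$, and may assume $\ell\geq h+3$.

\emph{Case 1: $X$ is smooth.} For $h=1$ the assertions follow from (B). Note that the intersections of two quadrics and the sections of $G(2,5)$ listed there have Picard number one and are not projective spaces, so they are not toric.

Let $h\geq2$. Then $d\geq4$ and $5\leq e\leq c+h+1\leq\mu-2$. Hence (C) applies to the embedding $X\subset\PP^N$ given by $|H|$. If this is a scroll, we use Lemma~\ref{scroll} and (\ref{epsilon}).

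If $X$ is Fano with $b_2=1$, adjunction and (\ref{clifford}) give $-K_X\equiv\tau H$ with $\tau>d-2$. If $H$ were divisible, the Kobayashi--Ochiai theorem would give $(X,H)=(\PP^4,\OO(2))$, whose degree exceeds $N$. So $\tau$ is an integer. As $e\geq5$, the same theorem gives $\tau=d-1$, and $X$ is a linear section of $G(2,5)$ by \cite{Fu}.

For these sections and for $\PP^2\times\PP^2$ we have $\mu\leq10$. For $\PP^2\times\PP^3$ we have $\mu\leq12$ and $h\geq3$ by (\ref{clifford}). For $\PP^1\times Q$ we similarly have $\mu\leq2d+2$ and $h\geq d-2$. In each case $X$ is rational and $\mu\leq2h+6$, that is, $\ell\leq h+6-\kappa$. All assertions follow.

From now on $X$ is singular and $p$ is a singular point, so $t\geq1$. If $R$ is toric, we choose $p$ fixed by the torus. It is then a coordinate point, and $B$ is toric.

\emph{Case 2: $h(B)\geq1$.} By Lemma~\ref{projection},
\[
\kappa(B)=\kappa+t-1\geq\kappa,\qquad \ell-h=\ell(B)-h(B)-(t-s),\qquad s\leq t.
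\]
So all assertions pass from $B$ to $R$, unless $B$ is exceptional.

Let $B$ be exceptional. Then (d) is clear, and $\ell\leq7+t\leq2h+4$. When $B$ meets the hypothesis of (b) or (c), it violates the conclusion by at most $1$. We are therefore done if $s<t$. For $t\geq2$ this holds in the toric case, since $s\leq1$. Also, $t\geq 2$ and $\kappa\geq3$ force $\kappa(B)\geq4$, and then $B$ itself satisfies (b).

It remains to exclude $s=t=1$. In that case $L$ defines a linear space $\Lambda$ of dimension $\dim Y$. Since $\phi_1L\subset B_1$, the polar divisor of $\phi_1$ is a subscheme of $Y\cap\Lambda$, which lies in a quadric hypersurface of $\Lambda$. This gives a moving divisor of degree at most $2$ on $Y$, a contradiction.

\emph{Case 3: $h(B)=0$.} Now $X$ is rational and $j=\kappa$. If $\kappa=1$, only (c) needs proof. There is a relation $xu=u'u''$ with monomial generators $u,u',u''$ of $R'$. Every $w_i$ occurs in it, since $R$ is not a cone. So $s\leq3$. By (A), and because a toric quadric involves at most four variables, $\ell(B)\leq c(B)+2=h+2$. Hence $\ell\leq h+5$.

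Let $\kappa\geq2$. Then (\ref{polar}) applies, and $Y$ is not a quadric. If $Y$ is the Veronese surface, then $D$ is a line, $\kappa=3$, $h=1$ and $s\leq2$. For $s\leq1$ we get $\ell\leq4$, as required. For $s=2$, suitable coordinates on $\PP^2$ turn (\ref{linear}) into $y_0x=f(y)+y_1w_1+y_2w_2$ with $f$ a cubic. Adding quadrics in $y$ to $x,w_1,w_2$ removes $f$. Thus $X=Z$, which was excluded.

Finally let $Y$ be a scroll of dimension $m\leq c$. Both $D$ and $H-D$ are effective. So either $D\sim\beta P$ with $\beta\geq2$, or $m\geq2$ and $H-D\sim\beta P$ with $\beta=\kappa-1$. If $\beta=1$, then $c=h+2$ and $s\leq c-1$. Hence $\ell=m+1+s\leq2h+4$, and $\ell\leq h+4$ in the toric case. If $\beta\geq2$, then $\ell\leq h+3$ by Lemma~\ref{base}.

We must still exclude $\ell=h+3$ when $R$ is toric and $\kappa\geq4$. By Lemma~\ref{base} we would have $h^0(D)=s+1\leq2$. So $D\sim H-\beta P$ with $\beta\geq3$, and $a_2=\cdots=a_m=1$. Neither $H-\beta P$ nor $2H-\beta P$ has a nonzero section on the subscroll $D_0$ of type $(a_2,\ldots,a_m)$. Thus $D_0$ is a fixed component of both $|D|$ and $|H+D|$. Then $D-D_0$ already bounds the poles of all the $\phi_i$, contrary to the choice of $D$.
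\end{proof}

\section{Fiber cones near Freiman's bound}

For a toric ring, the Hilbert function and the property of being a cone do not depend on the field. For any quasi-equigenerated ideal in characteristic zero, these data and the depth of $F(I)$ are unchanged by field extension, so we may assume $K=\CC$. Thus Section~1 applies in both settings.

\begin{Theorem}\label{gap}
Let $I$ be a quasi-equigenerated monomial ideal over any field. Suppose that $F(I)$ is not a cone and $\ell\geq6$, and put
\[
\gamma=\min\{\mu-\ell,\ \ell-2,\ \lceil\mu/2\rceil-3\}.
\]
The following are equivalent:
\begin{enumerate}
\item[(a)] $I$ is Freiman.
\item[(b)] $F(I)$ is Cohen--Macaulay and its defining ideal has a $2$-linear resolution.
\item[(c)] $\mu(I^2)<\ell\mu-\binom{\ell}{2}+\gamma$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The equivalence of (a) and (b) is part of \cite[Theorem 1.3]{HHZ}, and (a) implies (c) because $\gamma\geq1$. Suppose $0<h_2<\gamma$. The only exceptional ring with $\ell\geq6$ is that of $G(2,5)$, which is not toric. Hence Proposition~\ref{dimension}(c) gives $\ell\leq h_2+2$ or $\mu\leq2h_2+6$. Both contradict $h_2<\gamma$.
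\end{proof}

For $\ell\leq5$ the same proof shows that (c) implies (a), unless $(\mu,\ell)$ is $(9,4)$, $(10,4)$ or $(9,5)$.

\begin{Theorem}\label{gapgeneral}
Let $I$ be a quasi-equigenerated ideal in characteristic zero. Suppose that $F(I)$ is not a cone, $\ell\geq8$ and $h_1\geq2$. Put
\[
\gamma'=\begin{cases}h_1-1&\text{if }\ell>2h_1,\\ \min\{h_1-2,\ \ell-3\}&\text{if }\ell\leq2h_1.\end{cases}
\]
Then $h_2<\gamma'$ if and only if $F(I)$ is Cohen--Macaulay and its defining ideal has a $2$-linear resolution.
\end{Theorem}

\begin{proof}
The second condition characterizes varieties of minimal degree \cite{EG}, so it is equivalent to $h_2=0$. We have $\gamma'\geq1$, and parts (a) and (b) of Proposition~\ref{dimension} exclude $0<h_2<\gamma'$.
\end{proof}

We come to the main result on depth.

\begin{Theorem}\label{depth}
Let $I$ be a quasi-equigenerated ideal with $0<h_2<h_1$.
\begin{enumerate}
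\item[(a)] If $I$ is a monomial ideal, then $\depth F(I)\geq\ell-h_2+1$.
\item[(b)] If $K$ has characteristic zero, then $\depth F(I)\geq\ell-h_2-2$. If moreover $F(I)$ is not a cone and $h_2\leq\ell-4$, then $F(I)$ is Cohen--Macaulay.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $R=F(I)$ and use the notation of Section~1. Removing cone variables changes neither $h$, nor $c$, nor $\ell-\depth R$. So we assume that $R$ is not a cone.

(a) We may assume that $K$ is algebraically closed. Since $\depth R\geq1$, we may also assume $\ell>h$. The normalization $\bar R$ is Cohen--Macaulay by Hochster's theorem \cite{Ho}. For $M=\bar R/R$ we therefore have
\[
\depth R\geq\min\{\ell,\depth M+1\}.
\]
Put $k=\dim_K M_1$. We claim that the $h$-vector of $\bar R$ has the form $(1,c+k,g)$. This can be checked over $\CC$. There, $\bar R$ modulo $\ell-1$ general elements of $R_1$ contains the coordinate ring of $e\leq2c$ points in linearly general position in $\PP^c$. These points impose independent conditions on quadrics, which proves the claim. In particular $k+g=e-c-1\leq h$.

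Next we use Green's vanishing theorem, as in \cite[Section 2]{KY}. It says that a torsion-free graded $R$-module $N$ with $N_i=0$ for $i<a$ has $\Tor_i^T(N,K)_{i+a}=0$ for $i\geq\dim_K N_a$. Apply it to the canonical module of $\bar R$ with $a=\ell-2$, so that $\dim_K N_a=g<c$. By duality, $\Tor_i^T(\bar R,K)_{i+2}=0$ for $i=0,1$. Since $\bar R$ is $2$-regular, it follows that $M$ is generated in degree $1$ and has a linear presentation over $T$. In particular $\bar R$ is standard graded. It is not a cone, because a cone generator is a vertex of the polytope and so belongs to $R$.

If $k=0$, then $R=\bar R$. If $k=1$, then $M$ is a shifted polynomial ring in $\dim_K M_2=\ell+g-h$ variables, and the bound follows. Let $k\geq2$.

Suppose $g\geq1$. Then $\kappa(\bar R)=c+k-g\geq2k+1\geq5$ and $\ell>g+2$. By Proposition~\ref{dimension}(c), $\bar R$ must be the ring of $V_8$. Hence $\ell=4$, $k=2$ and $h=3$, and we need $\depth M\geq1$. The ring $R$ is generated by all quadratic monomials in $x_1,\ldots,x_4$ except two squarefree ones. Over $K[x_1^2,\ldots,x_4^2]$ the module $M$ splits by the parities of the exponents. Since $x_1x_2x_3x_4\in R$, only the classes of the two missing monomials occur. A monomial in the class of $x_ix_{i'}$ lies in $R$ exactly when it is divisible by the product of the edges of a path from $i$ to $i'$ which avoids the missing edges. Such a product has degree $1$ in $x_i$. So $x_i^2$ is a nonzerodivisor on this summand, as required.

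Now suppose $g=0$. As $c+k\geq5$, the ring $R$ has the form (\ref{prism}). The number $k$ is the total number of integers missing from the $A_i$ in the intervals $[0,\max A_i]$. We have $2\leq k\leq h\leq d$, and we distinguish three cases by (\ref{epsilon}).

(i) All $A_i$ are progressions, and exactly two differences occur. Then $h\geq d-1$, so it suffices to show $\depth R\geq3$. The two groups of progressions generate normal toric rings $C_1$ and $C_2$ of dimension at least $2$. Put $C=C_1\otimes_KC_2$. Then $R=C/\mathfrak p$, where $\mathfrak p$ is spanned by the differences of monomials whose ratio is a power of one Laurent monomial $\tau=\tau_1\otimes\tau_2$. Since $C$ is normal,
\[
\mathfrak p=(1-\tau)(C\cap\tau^{-1}C)\cong(C_1\cap\tau_1^{-1}C_1)\otimes_K(C_2\cap\tau_2^{-1}C_2).
\]
Both factors are divisorial, hence of depth at least $2$. So $\depth\mathfrak p\geq4$ and $\depth R\geq3$.

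(ii) All $A_i$ are progressions, and at least three differences occur. Then $h\geq2d-3$, so $d=h=3$ and $\varepsilon_{ii'}=1$ for $i<i'$. Since $k\leq3$, we may assume that $A_1$ is an interval, $A_2=\{0,2\}$ and $A_3=\{0,3\}$. But $|A_1|=c\geq4$ gives $\varepsilon_{13}=2$. So this case does not occur.

(iii) Some set, say $A_1$, is not a progression. Then $h=d$, all $\varepsilon_{1i}$ equal $1$, and $A_2,\ldots,A_d$ are progressions with one difference $q$. We need $\depth M\geq1$.

Suppose $q=1$. Then all $k\geq2$ missing integers belong to the interval of $A_1$. The equalities $\varepsilon_{1i}=1$ force $A_1$ to be a union of two intervals, and $|A_i|=2$ for $i\geq2$. Now $c>d$ gives $|A_1|\geq4$. Applying (A) to the monomial curve of $A_1$ gives $\varepsilon_{11}\geq\min\{k,|A_1|-2\}\geq2$, a contradiction.

So $q\geq2$. From $k\leq d$ we see that $q=2$ and that $A_1$ is an interval $[0,a]$ with one point removed. If $A_1$ contained both $1$ and $a-1$, we would have $A_1+A_1=[0,2a]$ and $\varepsilon_{11}=2$. After a reflection, therefore, $A_1=\{0,2,3,\ldots,a\}$ with $a\geq3$. A monomial of $\bar R$ with exponent $(r_1,\ldots,r_d,u)$ then lies outside $R$ exactly when $u=1$, or $r_1=0$ and $u$ is odd. Hence the monomial with exponent $(\mathbf e_2,0)$ is a nonzerodivisor on $M$.

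(b) Since $\depth R\geq1$, it suffices to prove the second assertion. Let $K=\CC$ and $\ell\geq h+4$. Then $X$ is rational, by Proposition~\ref{dimension}(d) or because $R$ is exceptional. Let $\tilde X$ be a resolution of $X$, and let $R^+\subset\bar R$ be generated by $H^0(\tilde X,H)$.

By Kawamata--Viehweg vanishing, $H^1(\OO)=0$ on $\tilde X$ and on its successive general sections of dimension at least $2$. Hence $H^0(\tilde X,H)$ restricts onto the complete linear series on a general curve section. If $g$ is the genus of this curve, then $e\geq2g+2$ by (\ref{clifford}), so the embedded curve is projectively normal. It follows that $R^+$ is Cohen--Macaulay with $h$-vector $(1,e-g-1,g)$.

Suppose $R\neq R^+$. Then $e-g-1\geq c+1$, so $g\leq h-1$ and $\kappa(R^+)\geq3$. The ring $R^+$ is not a cone: it is algebraic over $R$, so a nonzero derivation of degree $-1$ would restrict to one on $R$. If $g\geq1$, Proposition~\ref{dimension}(b) and the list of exceptional rings give $\ell\leq g+4\leq h+3$. If $g=0$, then $R$ is a projected scroll by (A), and Lemma~\ref{scroll} gives $\ell\leq h+3$. Both are impossible, so $R=R^+$.
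\end{proof}

\section{Classes of extremal ideals}

\subsection{Monomial ideals}
For $d\geq2$ and $a\geq1$ consider
\[
I=y_1(x_1^2,x_2^2)+y_2(x_1,x_2)^a+(y_3,\ldots,y_d)(x_1,x_2).
\]
Here $\ell=d+1$ and $h_1=d+a-2$, and $h_2=d-1$ by (\ref{epsilon}). The module $\bar R/R$ is free of rank one over $K[y_1x_1^2,y_1x_2^2]$. Hence $\depth F(I)=3=\ell-h_2+1$. So Theorem~\ref{depth}(a) is sharp for all $0<h_2<h_1$.

We now show that $h_2=\gamma$ occurs in Theorem~\ref{gap} for all $\mu>\ell\geq6$. In each example every generator occurs in a relation, so $F(I)$ is not a cone. For $h_1\geq\ell+1$ we have $\gamma=\ell-2$, and the ideals above serve.

For $h_1\leq\ell-5$ we have $\gamma=h_1$. If $h_1=1$, take $(x_1^r,\ldots,x_r^r,x_1\cdots x_r)$ with $r=\ell$. If $h_1\geq2$, take this ideal with $r=\ell-2$ and add $(y_1,y_2)^{h_1}$. There are $\binom{h_1}{2}$ quadratic relations, so $h_2=h_1$.

In the five remaining cases take $I=I_0+(x_1,x_2)(y_1,\ldots,y_r)$, where $r=\ell-\ell(I_0)\geq1$ and $I_0$ is the following Freiman ideal.
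\[
\begin{array}{c|l|c|c}
h_1-\ell&I_0&\mu(I_0)&\ell(I_0)\\ \hline
0&(x_1,x_2,x_3)^2&6&3\\
-1&(x_1,x_2,x_3)(x_2,x_3)&5&3\\
-2&(x_1,x_2,x_3)(x_4,x_5)&6&4\\
-3&(x_2,x_3)(x_4,x_5)+(x_1x_5)&5&4\\
-4&(x_1,x_2)x_3+(x_4,x_5)(x_6,x_7)&6&5
\end{array}
\]
Put $c_0=\mu(I_0)-\ell(I_0)$. In each row exactly $c_0$ pairs of generators have ratio $x_1/x_2$. So $F(I)$ has $\binom{c_0+1}{2}+rc_0+\binom r2$ quadratic relations. As $h_1=c_0+r$, we get $h_2=r=\lceil\mu/2\rceil-3=\gamma$.

\subsection{Arbitrary ideals}
The threshold $\gamma'$ in Theorem~\ref{gapgeneral} is attained for all $\ell\geq8$ and $c=h_1\geq2$. It suffices to find rational varieties with these invariants, since a parametrization by forms of one degree presents the coordinate ring as a fiber cone.

For $\ell>2c$, take the tensor product of the coordinate rings of a smooth quadric of dimension $\ell-3$ and a rational normal curve of degree $c$. It is not a cone, and $h_2=c-1$.

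For $\ell\leq2c$ take $R=B[w_1,\ldots,w_s,\sum_i\phi_iw_i]$, with $B$ and the $\phi_i$ as follows. If $\ell\geq c+2$, let $B$ be the Segre ring of $\PP^1\times\PP^{c-1}$, let $s=\ell-c-1$, and let $\phi_i=v_i/v_0$, where $v_0,\ldots,v_{c-1}$ are the coordinates of $\PP^{c-1}$. Then $j=2$. If $\ell\leq c+1$, let $B$ be the $c$th Veronese subring of $K[v_0,v_1]$, let $s=\ell-2$, and let $\phi_i=(v_1/v_0)^i$. Then $j=c-s+1$.

In both cases $R$ has $\binom c2+j$ quadratic relations, so $h_2=c-j=\gamma'$. A derivation of $R$ of degree $-1$ vanishes on $B$, and then on the remaining generators because $1,\phi_1,\ldots,\phi_s$ are linearly independent. Hence $R$ is not a cone.

\end{document}
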